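# Sharp bounds for derangements of graphs and for intersecting perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Devlin, Hendon, Horne and Lund proved that a perfect matching of a bipartite graph meets at least half of all perfect matchings. Equivalently, at most half of the permutations on a digraph are derangements. We prove their conjecture on the optimal constant for undirected graphs: on $2m$ vertices, $K_{m,m}$ uniquely maximizes the proportion of derangements. We also show that a perfect matching of an arbitrary graph on $2n$ vertices meets at least a $2^{-n/2-4}$ proportion of all perfect matchings. This is optimal up to a constant factor and answers their question about the base of the exponent.

## 1. Introduction

Graphs are finite and simple. A *permutation on* a graph or digraph $G=(V,E)$ is a bijection $\sigma:V\to V$ such that, for every $v$, either $\sigma(v)=v$ or $v\sigma(v)\in E$. It is a *derangement* if it has no fixed point. Let $p_j=p_j(G)$ be the number of permutations on $G$ with exactly $j$ fixed points. Put $d(G)=p_0$ and $p(G)=\sum_jp_j$. Two matchings *meet* if they share an edge.

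### Previous results

The main theorem of Bucić, Devlin, Hendon, Horne and Lund [3, Theorems 1 and 3] has two equivalent forms:

* Every loopless digraph satisfies $d/p\le 1/2$.
* Every perfect matching of a bipartite graph meets at least half of its perfect matchings.

Directed cycles attain $1/2$. Each form left a question open.

**Undirected graphs.** Put $\lambda_m=\sum_{k=0}^m k!^{-2}$. Conjecture 6 of [3] states that every undirected graph on $2m$ vertices has $d/p\le1/\lambda_m$, with equality only for $K_{m,m}$. Here $1/\lambda_m$ decreases to $0.4386\ldots$. The conjecture was proved for bipartite graphs [3, Theorem 7]. For general graphs the known constant was $1/2$.

**Non-bipartite graphs.** Let $\rho(n)$ be the minimum, over graphs on $2n$ vertices with a perfect matching $M$, of the proportion of perfect matchings that meet $M$. Theorem 2 of [3] gives, for $n\ge2$,
$$\frac1{2^{n-1}+1}\le\rho(n)\le\frac1{2^{\lfloor n/2\rfloor}+1}.$$
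The upper bound is stated there for even $n$. For odd $n$, replace one edge of $M$ by a path of length three whose outer edges go into $M$. The first open problem of [3] asks for the correct base of the exponent.

Later, Austhof, Bennett and Christo [2] showed that the ratios $d/p$ of digraphs are dense in $[0,1/2]$. Granet and Joos [6] proved Poisson approximations for such intersections in regular robust expanders. To my knowledge, the general bounds above have not been improved.

### New results

We settle both questions.

**Theorem 1.** *Every graph $G$ on $2m\ge2$ vertices satisfies*
$$p(G)\ \ge\ \lambda_m\,d(G)+\frac1{192}\sum_{j\text{ odd}}p_j(G).$$
*In particular $d(G)/p(G)\le1/\lambda_m$, and equality holds here if and only if $G\cong K_{m,m}$.*

**Theorem 2.** *A perfect matching of a graph on $2n$ vertices meets at least a $2^{-n/2-4}$ proportion of all perfect matchings. Hence $\rho(n)=\Theta(2^{-n/2})$.*

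We also improve on $1/2$ for graphs of odd order, which the conjecture does not cover.

**Proposition 3.** *Every graph with at least one vertex satisfies $p_0\le p_1+p_2$. Every graph with at least three vertices satisfies $d/p\le9/19$.*

We do not determine the optimal ratio for odd order, or the optimal constant factor in Theorem 2.

Apart from the upper bound on $\rho(n)$ quoted above, the only external result we use is Mantel's theorem: a triangle-free graph on $N$ vertices has at most $N^2/4$ edges.

For $W\subseteq V$, let $\operatorname{pm}(W)$ be the number of perfect matchings of $G[W]$, with $\operatorname{pm}(\emptyset)=1$. In set operations we identify paths and cycles with their vertex sets.

## 2. Derangements of undirected graphs

### 2.1 Separating odd and even cycles

In this section an *odd cycle* is a cycle of $G$ of odd length at least $3$, together with a direction. An *odd system* $O$ is a possibly empty set of vertex-disjoint odd cycles. Let $W_O$ be the set of vertices not covered by $O$.

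It is standard (see [1]) that $\operatorname{pm}(W)^2$ counts the derangements of $G[W]$ whose cycles all have even length. Indeed, given an ordered pair of perfect matchings, direct each cycle of their union so that its least vertex is left along the first matching. Common edges become 2-cycles. Therefore
$$p_j=\sum_O\ \sum_{S\subseteq W_O,\ |S|=j}\operatorname{pm}(W_O\setminus S)^2. \tag{1}$$

With $C$ always ranging over odd cycles, define
$$f(W)=\sum_{v\in W}\operatorname{pm}(W-v)^2,\qquad r(W)=\sum_{C\subseteq W}|C|\operatorname{pm}(W\setminus C)^2 .$$

**Lemma 4.** *Summing over ordered pairs $(u,z)$ of adjacent vertices of $W$, we have*
$$r(W)=\sum_{(u,z)}\operatorname{pm}(W-u)\operatorname{pm}(W-z)\le|W|f(W).$$

*Proof.* Take perfect matchings of $W-u$ and $W-z$. Together they consist of a path of positive even length from $u$ to $z$, and an arbitrary ordered pair of perfect matchings of the remaining vertices. Adding the arc $zu$ to the path gives an odd cycle with a marked vertex $u$. This construction is reversible, which proves the identity. The inequality follows from $xy\le(x^2+y^2)/2$. ∎

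The next lemma is a weighted triangle count in the spirit of Goodman [5].

**Lemma 5.** *For each nonempty $W\subseteq V$ there is $\theta(W)\in[0,1]$ such that*
$$\operatorname{pm}(W)^2\le\sum_{uv\in E(G[W])}\operatorname{pm}(W-u-v)^2+\tfrac12\theta(W)\operatorname{pm}(W)^2, \tag{2}$$
$$|W|\,\theta(W)\operatorname{pm}(W)^2\le\sum_{C\subseteq W}|C|\,f(W\setminus C). \tag{3}$$

*Proof.* If $\operatorname{pm}(W)=0$, take $\theta=0$. Otherwise work in $G[W]$ and put $w=|W|$. Let $x_{uv}=\operatorname{pm}(W-u-v)/\operatorname{pm}(W)$ if $uv$ is an edge, and $x_{uv}=0$ otherwise. This matrix is symmetric and each row $x_u$ sums to $1$. By Cauchy–Schwarz, $\deg(u)\|x_u\|^2\ge1$. Define
$$\theta=\frac1w\sum_v\ \sum_{(u,z):\,uz\in E}x_{vu}x_{vz}\ \in[0,1].$$
Summing over non-adjacent ordered pairs, including those with $u=z$, we get
$$w-w\theta=\sum_{(u,z):\,uz\notin E}\langle x_u,x_z\rangle\le\sum_u(w-\deg u)\|x_u\|^2\le w\sum_u\|x_u\|^2-w.$$
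Since $\sum_u\|x_u\|^2=2\sum_{uv\in E}x_{uv}^2$, this says that $1\le\sum_{uv\in E}x_{uv}^2+\theta/2$, which is (2).

By the definition of $\theta$ and the identity in Lemma 4,
$$w\theta\operatorname{pm}(W)^2\le\sum_{v\in W}r(W-v)=\sum_{C\subseteq W}|C|f(W\setminus C).$$
This is (3). ∎

We need to keep track of 3-cycles. Write $p_j=a_j+b_j$, where $a_j$ counts the permutations with $j$ fixed points and no 3-cycle, and put $d'(G)=a_0$. Let $\omega$ be the number of derangements whose cycles all have odd length. Let $\omega'$ be the number of these that have no 3-cycle. The graph with no vertices has $d=d'=1$.

**Lemma 6.** *If $G$ has $N\ge1$ vertices, then*
$$d(G)\le\sum_{uv\in E}d(G-u-v)+\tfrac12p_1+\tfrac12\omega,$$
$$d'(G)\le\sum_{uv\in E}d'(G-u-v)+\tfrac12a_1+\tfrac38b_1+\tfrac12\omega'.$$
*Moreover $\omega\le p_1$. If $N$ is even, then $\omega\le p_1/2$ and $\omega'\le a_1/2$.*

*Proof.* We treat both cases together.

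* For $d$, let $\mathcal A$ be the family of all odd systems, and put $(a,b)=(p_1,0)$.
* For $d'$, let $\mathcal A$ be the family of odd systems with no 3-cycle, and put $(a,b)=(a_1,b_1)$.

In both cases $\mathcal A$ is closed under deleting cycles, and $\sum_{O\in\mathcal A}f(W_O)=a$. Set $\theta(\emptyset)=1$. We claim that
$$\sum_{O\in\mathcal A}\theta(W_O)\operatorname{pm}(W_O)^2\le a+\frac3Nb. \tag{4}$$

First apply (3) and write $O'=O\cup\{C\}$. This gives
$$\begin{aligned}\sum_{O\in\mathcal A}|W_O|\theta(W_O)\operatorname{pm}(W_O)^2&\le\sum_{O'}f(W_{O'})\sum_{C\in O':\,O'\setminus\{C\}\in\mathcal A}|C|\\&\le\sum_{O'\in\mathcal A}(N-|W_{O'}|)f(W_{O'})+3b.\end{aligned}$$
In the last step, a system $O'\notin\mathcal A$ contributes only if it has exactly one 3-cycle, and then its inner sum is $3$.

Next use $N-|W_O|=\sum_{C\in O}|C|$ and write $O'=O\setminus\{C\}$. By Lemma 4,
$$\sum_{O\in\mathcal A}(N-|W_O|)\operatorname{pm}(W_O)^2\le\sum_{O'\in\mathcal A}r(W_{O'})\le\sum_{O'\in\mathcal A}|W_{O'}|f(W_{O'}).$$
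Add these two estimates. Since $N\theta(W)\le|W|\theta(W)+N-|W|$, we obtain (4).

Now sum (2) over the systems $O\in\mathcal A$ with $W_O\ne\emptyset$. For those with $W_O=\emptyset$, use $1=\frac12\theta(\emptyset)+\frac12$ instead. The edge terms add up to $\sum_{uv}d(G-u-v)$, respectively $\sum_{uv}d'(G-u-v)$. Since $b_1=0$ when $N<4$, inequality (4) yields the two main assertions.

Finally, Lemma 4 shows that at most $f(W)$ odd cycles have vertex set exactly $W$. Deleting one cycle from a spanning odd system therefore gives
$$\sum_{O\in\mathcal A:\,W_O=\emptyset}|O|\ \le\sum_{O'\in\mathcal A:\,|W_{O'}|\ge3}f(W_{O'})\ \le\ a. \tag{5}$$
A spanning odd system has at least one cycle, and at least two if $N$ is even. This proves the bounds on $\omega$ and $\omega'$. ∎

*Proof of Proposition 3.* Lemma 6 gives $p_0\le p_2+\frac12p_1+\frac12\omega\le p_1+p_2$.

Suppose $N\ge3$. Applying this to $G-S$ for all pairs $S$ and summing gives $p_2\le3p_3+6p_4$. For nonempty $W$, (2) implies $\operatorname{pm}(W)^2\le2\sum_{uv}\operatorname{pm}(W-u-v)^2$. Hence, for $|W|\ge3$,
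$$f(W)\le6\sum_{S\subseteq W,\,|S|=3}\operatorname{pm}(W\setminus S)^2.$$
By (5) and (1), $\omega\le6p_3$. Thus
$$\tfrac{10}9p_0\le p_2+\tfrac19p_2+\tfrac59p_1+\tfrac49\omega+\tfrac19\omega\le p_1+p_2+p_3+p_4,$$
so $p\ge\frac{19}9d$. ∎

### 2.2 Proof of Theorem 1

The case $m=1$ is immediate, so let $m\ge2$. For $0\le k<m$, apply Lemma 6 to the even-order graphs $G-S$ with $|S|=2k$, and sum over $S$. Writing $e(T)$ for the number of edges of $G[T]$, we obtain
$$p_{2k}\le\sum_{|T|=2k+2}e(T)\,d(G-T)+\tfrac34(2k+1)p_{2k+1}, \tag{6}$$
$$a_{2k}\le\sum_{|T|=2k+2}e(T)\,d'(G-T)+(2k+1)\left(\tfrac34a_{2k+1}+\tfrac38b_{2k+1}\right). \tag{7}$$

Let $\Delta(T)$ be the number of triangles in $G[T]$. Deleting an edge from each triangle and applying Mantel's theorem gives $e(T)\le(k+1)^2+\Delta(T)$. When $|T|=4$, we have the better bound $e(T)\le4+\Delta(T)/2$, because five edges give two triangles and six edges give four. Also, for $k\ge1$,
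$$\sum_{|T|=2k+2}2\Delta(T)\,d'(G-T)\le b_{2k-1},$$
since the left side counts the permutations with $2k-1$ fixed points and exactly one 3-cycle.

Put $\gamma_0=0$, $\gamma_1=\frac14$, $\gamma_k=\frac12$ for $k\ge2$, and $b_{-1}=0$. Then (6) and (7) give
$$p_0\le p_2+\tfrac34p_1, \tag{A}$$
$$p_2\le4a_4+6b_4+\tfrac14b_1+\tfrac94p_3, \tag{B}$$
$$a_{2k}\le(k+1)^2a_{2k+2}+\gamma_kb_{2k-1}+(2k+1)\left(\tfrac34a_{2k+1}+\tfrac38b_{2k+1}\right). \tag{C$_k$}$$
For (B), we split $d=d'+(d-d')$ and used $e(T)\le6$ on the second part.

Replacing a 3-cycle of a derangement by three fixed points is at most two-to-one, so also
$$b_0\le2p_3. \tag{D}$$

We now choose multipliers. Let $\mu_k=\sum_{j=k+1}^m(k!/j!)^2$. Then
$$\mu_0=\lambda_m-1,\qquad\mu_m=0,\qquad(k+1)^2\mu_k=1+\mu_{k+1}\quad(k<m).$$
Downward induction gives $\mu_k\le1/(k(k+2))$ for $k\ge1$. In particular $\frac14\le\mu_1=\frac{1+\mu_2}4\le\frac9{32}$. So
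$$\nu:=\mu_1-\tfrac16=\mu_0-\tfrac76$$
satisfies $0<\nu<\frac18$. Form the combination
$$\tfrac76(\mathrm A)+\tfrac16(\mathrm B)+\nu\big[(\mathrm C_0)+(\mathrm C_1)+(\mathrm D)\big]+\sum_{k=2}^{m-1}\mu_k(\mathrm C_k).$$

Its left side is
$$\mu_0p_0+\tfrac16p_2+\nu a_2+\sum_{k=2}^{m-1}\mu_ka_{2k}.$$
The terms of even index on its right side add up to
$$\tfrac76p_2+\nu a_2+b_4+\sum_{k=2}^m(1+\mu_k)a_{2k}.$$
The terms of odd index are bounded as follows.

| Term | Upper bound for its coefficient |
|---|---|
| $a_1$ | $\frac78+\frac34\nu\le\frac{31}{32}$ |
| $b_1$ | $\frac78+\frac1{24}+(\frac38+\frac14)\nu\le\frac{191}{192}$ |
| $a_3,\ b_3$ | $\frac38+(\frac94+2)\nu+\frac12\mu_2\le\frac{31}{32}$ |
| $a_{2k+1},\ b_{2k+1}$ for $2\le k<m$ | $\frac34(2k+1)\mu_k+\frac12\mu_{k+1}\le\frac{15}{32}+\frac1{30}$ |

After cancellation,
$$(\lambda_m-1)p_0\le p_2+b_4+\sum_{k=2}^ma_{2k}+\frac{191}{192}\sum_{j\text{ odd}}p_j\le p-p_0-\frac1{192}\sum_{j\text{ odd}}p_j.$$
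This is the stated inequality.

Suppose $p=\lambda_md$. Then $p_j=0$ for all odd $j$. An odd cycle with all other vertices fixed would have an odd number of fixed points, so $G$ is bipartite. All our multipliers are positive, so $(\mathrm C_{m-1})$ is tight. It now reads $a_{2m-2}=m^2a_{2m}$, that is, $|E|=m^2$. Hence $G\cong K_{m,m}$.

Conversely, $K_{m,m}$ has $p_{2k}=\big(\binom mk(m-k)!\big)^2=m!^2/k!^2$, and $p_j=0$ for odd $j$. So it satisfies $p=\lambda_md$. ∎

## 3. Perfect matchings in arbitrary graphs

The bipartite proof in [3] shortens a Hamilton cycle along its first minimal forward chord, and shows that the omitted part can be reconstructed uniquely. We also use a first shortcut. In a general graph uniqueness fails, so we describe the possible reconstructions and count them.

Fix a graph $G$ with a perfect matching $M$. Let $\Gamma(v)$ denote the neighbourhood of $v$. A vertex set $U$ is *closed* if it is a union of edges of $M$, and we then write $k(U)=|U|/2$. Let $I(U)$ be the number of perfect matchings of $G[U]$ that meet $M$. For disjoint closed sets $X,Y$,
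$$\operatorname{pm}(X\cup Y)\ge\operatorname{pm}(X)\operatorname{pm}(Y),\qquad I(X\cup Y)\ge I(X)\operatorname{pm}(Y). \tag{8}$$

A *route* is a directed path $y_1z_1\dots y_jz_j$ in $G$ with $j\ge1$ and every $y_iz_i\in M$. The $y_i$ are its *entries* and the $z_i$ are its *exits*. Reversing a route interchanges entries and exits. An *$S$–$T$ route* starts in $S$ and ends in $T$.

Let $U$ be closed and $S,T\subseteq V$. Call $(U,S,T)$ *rigid* if $G[U]$ contains an $S$–$T$ route and every such route spans $U$. Let $h(U,S,T)$ be the number of these routes. When a rigid triple is fixed, all routes are taken inside $U$.

### 3.1 The structure of a rigid triple

The following argument uses the fact that an odd alternating cycle can be traversed in either direction, as with Edmonds' blossoms [4].

**Lemma 7.** *Let $(U,S,T)$ be rigid. Then $U$ has a partition into closed sets $B_1,\dots,B_\ell$, called blocks, each with two distinguished vertices, called ends, such that:*

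1. *Every $S$–$T$ route is a concatenation $P_1\cdots P_\ell$, where $P_i$ spans $B_i$ and runs from one end of $B_i$ to the other.*
2. *Each block either is traversed in both directions by $S$–$T$ routes (a two-way block), or is a single edge of $M$ always traversed in the same direction (a one-way block).*

*Proof.* We first find $B_1$. If all $S$–$T$ routes have the same first vertex, let $B_1$ be their common first edge.

Otherwise take $S$–$T$ routes $P$ and $P'$ starting at distinct vertices $a$ and $b$. The vertex $b$ is an exit of $P$, since otherwise the part of $P$ from $b$ onwards would be a non-spanning $S$–$T$ route. Let $R$ be the part of $P$ from $a$ to $b$. Let $B_1$ be its vertex set, with ends $a,b$.

Let $Q$ be any $S$–$T$ route, and let $e$ be its last $M$-edge inside $B_1$. Direct $R$ so that it traverses $e$ as $Q$ does. Follow $R$ up to and including $e$, and then follow $Q$. Since $a,b\in S$, this is an $S$–$T$ route, so it spans $U$. Hence $e$ is the last edge of the directed $R$, and the part of $Q$ after $e$ spans $U\setminus B_1$. Thus $Q$ first spans $B_1$, finishing at $a$ or $b$. In particular, $P$ finishes $B_1$ at $b$, and $P'$ finishes it at $a$.

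Suppose $Q$ starts at $c\in B_1\setminus\{a,b\}$. Direct $R$ so that $c$ is an entry and follow it from $c$ to its last vertex. Then continue along the part of $P$ or $P'$ after $B_1$. This is a non-spanning $S$–$T$ route, a contradiction. So $Q$ starts at $a$ or $b$, and $B_1$ is a two-way block.

In either case we are done if $B_1=U$. Otherwise let $S'$ be the union of the neighbourhoods of those ends at which some $S$–$T$ route finishes $B_1$. The $S'$–$T$ routes in $U\setminus B_1$ are exactly the parts of $S$–$T$ routes after $B_1$. So $(U\setminus B_1,S',T)$ is rigid, and induction completes the proof. ∎

We may replace $P_i$ by any route in $B_i$ with the same first and last vertices. This gives the following three facts.

**(F1)** Every route in $B_i$ between its ends spans $B_i$. Let $w_i\ge1$ be the number of such routes in a given direction. By reversal, it is the same for both directions.

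**(F2)** Every vertex of a two-way block is an entry of some $S$–$T$ route and an exit of another. To see this, substitute an end-to-end route and its reverse.

**(F3)** Index coordinates by the two directions of a block. Let $J_i$ be the $2\times2$ zero-one matrix recording whether the last vertex of $B_i$ is adjacent to the first vertex of $B_{i+1}$. Let $\xi\in\{0,1\}^2$ record whether $B_1$ starts in $S$, and let $\eta\in\{0,1\}^2$ record whether $B_\ell$ finishes in $T$. Then
$$h(U,S,T)=(\xi^{\mathsf T}J_1\cdots J_{\ell-1}\eta)\,w_1\cdots w_\ell.$$

**Lemma 8.** *If $(U,S,T)$ is rigid and $k=k(U)$, then*
$$h(U,S,T)\le2^{(k+1)/2}\operatorname{pm}(U).$$
*The same bound holds with $\operatorname{pm}$ replaced by $\sqrt2\,I$.*

*Proof.* We prove the first bound by induction on $k$. Put $k_i=k(B_i)$ and $q_i=2^{-(k_i-1)/2}w_i\le w_i$.

We claim that $q_i\le\operatorname{pm}(B_i)$. If $k_i\le2$, then $w_i=1$ and the claim is clear. Otherwise let $a,b$ be the ends of $B_i$, and let $a',b'$ be their partners in $M$. By (F1), the triple $(B_i\setminus\{a,a',b,b'\},\Gamma(a'),\Gamma(b'))$ is rigid and has $w_i$ routes. The claim follows by induction and (8).

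Call $i$ *heavy* if $J_i$ has at least three ones, and let $g$ be the number of heavy indices. The Euclidean operator norm of $J_i$ is at most $2$ if $i$ is heavy, and at most $\sqrt2$ otherwise. By (F3),
$$h(U,S,T)\le2\cdot2^{(\ell-1+g)/2}\prod_iw_i=2^{(k+1)/2}\,2^{g/2}\prod_iq_i.$$

If $i$ is heavy, two disjoint edges join the ends of $B_i$ to the ends of $B_{i+1}$. Add the non-$M$ edges of an end-to-end route in each of the two blocks. This produces $w_iw_{i+1}$ distinct perfect matchings of $B_i\cup B_{i+1}$, all using edges between the blocks. Thus
$$\operatorname{pm}(B_i\cup B_{i+1})\ge\operatorname{pm}(B_i)\operatorname{pm}(B_{i+1})+w_iw_{i+1}\ge2q_iq_{i+1}.$$
At least $g/2$ heavy indices have the same parity, and their pairs of blocks are disjoint. Hence $\operatorname{pm}(U)\ge2^{g/2}\prod_iq_i$, which proves the first bound.

The second bound is trivial for $k=1$, so let $k\ge2$. By Lemma 7, at least half of the routes begin with the same directed edge $aa'\in M$. The triple $(U-a-a',\Gamma(a'),T)$ is rigid, so
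$$h(U,S,T)\le2\cdot2^{k/2}\operatorname{pm}(U-a-a')\le2^{k/2+1}I(U).\qquad∎$$

### 3.2 Counting shortcuts

The next lemma shows that a single shortcut forces many perfect matchings.

**Lemma 9.** *Let $(U,S,T)$ be rigid, let $k=k(U)$, and let $Q_0$ be a route in $U$ from $S$ to a vertex $z$. Then*
$$h(U,S,T)\le3\cdot2^{k/2}\sum_Q\operatorname{pm}(U\setminus Q),$$
*where $Q$ ranges over all routes in $U$ from $S$ to $z$. If $Q_0$ does not span $U$, the same bound holds with $\operatorname{pm}$ replaced by $\sqrt2\,I$.*

*Proof.* We use induction on $k$. Write $h=h(U,S,T)$, and let $B_i$ be the block containing $z$.

**Case 1: $z$ is an exit of some $S$–$T$ route.**

Consider the vector $w_1\cdots w_{i-1}\,\xi^{\mathsf T}J_1\cdots J_{i-1}$. Its two coordinates count the ways to start in $S$, traverse the blocks before $B_i$, and arrive at the respective ends of $B_i$.

The ratio of any two nonzero coordinates is at most $i$. Indeed, this holds for $\xi$ when $i=1$. Multiplying $(x,y)$ by a zero-one matrix gives coordinates in $\{0,x,y,x+y\}$, which increases the largest such ratio by at most $1$. So if $\alpha$ is the least nonzero coordinate, the coordinates sum to at most $(i+1)\alpha$.

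Let $Y=B_{i+1}\cup\dots\cup B_\ell$. Given the part of an $S$–$T$ route up to the end of $B_i$, its continuations are the routes of a rigid triple on $Y$, unless $Y$ is empty. Lemma 8 gives
$$h\le(i+1)\alpha\,w_i\,2^{(k(Y)+1)/2}\operatorname{pm}(Y), \tag{9}$$
and this also holds when $Y=\emptyset$.

Direct each of the $w_i$ end-to-end routes of $B_i$ so that $z$ is an exit. Each resulting direction of $B_i$ is used by some $S$–$T$ route. This is automatic for a two-way block, and it is the case assumption for a one-way block. Let $\mathcal R$ be the set of initial parts of these routes ending at $z$.

For $R\in\mathcal R$, either $R$ spans $B_i$, or by (F1) its completions are the routes of a rigid triple on $B_i\setminus R$. Since $k(B_i\setminus R)+1\le k(B_i)$, Lemma 8 gives
$$w_i\le2^{k(B_i)/2}\sum_{R\in\mathcal R}\operatorname{pm}(B_i\setminus R). \tag{10}$$

Each $R$ extends backwards in at least $\alpha$ ways to a route $Q$ from $S$ to $z$ with $U\setminus Q=(B_i\setminus R)\cup Y$. All these routes are distinct. Moreover $k(B_i)+k(Y)\le k-i+1$. Combining (8), (9) and (10),
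$$h\le(i+1)2^{(2-i)/2}\,2^{k/2}\sum_Q\operatorname{pm}(U\setminus Q).$$
Since $(i+1)2^{(2-i)/2}\le3$ for every integer $i\ge1$, the first bound follows.

For the second bound, we use the second form of Lemma 8 in exactly one place.

* If $Y\ne\emptyset$, use it in (9).
* If $Y=\emptyset$ and $z$ is not an end of $B_i$, then every $B_i\setminus R$ is nonempty. Use it in (10).
* Otherwise $z$ is an end of the last block and an exit of an $S$–$T$ route. Then $z\in T$, so $Q_0$ spans $U$ and there is nothing to prove.

**Case 2: $z$ is not an exit of any $S$–$T$ route.**

By (F2), $B_i$ is one-way and $z$ is its entry. Let $X=B_1\cup\dots\cup B_{i-1}$. Let $y$ be the first vertex of $Q_0$ outside $X$, and let $Q_1$ be the possibly empty part of $Q_0$ before $y$. Since $X$ is closed, $y$ is an entry of $Q_0$. In particular $y\ne z$.

Suppose $y$ were an entry of an $S$–$T$ route $P$. The first vertex of $P$ outside $X$ is $z$. So $Q_1$, followed by the part of $P$ from $y$ onwards, would be an $S$–$T$ route missing $z$. This contradicts rigidity. By (F2), therefore, $y$ is the exit of a one-way block $B_j$ with $j\ge i$.

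Put $Z=B_i\cup\dots\cup B_j$ and $Y=B_{j+1}\cup\dots\cup B_\ell$. Every $S$–$T$ route spans $X$, then spans $Z$ from $z$ to $y$, and then spans $Y$. These three parts can be replaced independently. Hence $h=h_Xh_Zh_Y$, where the factors count the routes of the rigid triples
$$(X,S,\Gamma(z)),\qquad(Z,\{z\},\{y\}),\qquad(Y,\Gamma(y),T).$$
A factor is interpreted as $1$ if its set is empty.

If $Q_1$ is nonempty, let $\mathcal Q$ be the set of routes in $X$ from $S$ to the last vertex of $Q_1$. Otherwise let $\mathcal Q$ consist of the empty path alone. Then
$$h_X\le3\cdot2^{k(X)/2}\sum_{Q'\in\mathcal Q}\operatorname{pm}(X\setminus Q'),\qquad h_Y\le2^{(k(Y)+1)/2}\operatorname{pm}(Y). \tag{11}$$
The estimate for $h_X$ follows by induction if $Q_1$ is nonempty, and from Lemma 8 otherwise. The estimate for $h_Y$ follows from Lemma 8. Both are trivial when the relevant set is empty.

Follow any $Q'\in\mathcal Q$ by the reverse of any of the $h_Z$ routes through $Z$. This gives distinct routes $Q$ from $S$ to $z$, with $U\setminus Q=(X\setminus Q')\cup Y$. Since $k(X)+k(Y)+1\le k$, the first bound follows from (8) and (11).

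For the second bound, we again use the second form in exactly one place.

* If $Y\ne\emptyset$, use it for $h_Y$.
* If $Y=\emptyset$ and $Q_1$ does not span $X$, use it for $h_X$, by induction or Lemma 8.
* Otherwise $Y=\emptyset$, $Q_1$ spans $X$, and the rest of $Q_0$ is a route in $Z$ from $y$ to $z$. Its reverse spans $Z$ by rigidity. So $Q_0$ spans $U$ and there is nothing to prove. ∎

### 3.3 Proof of Theorem 2

Let $|V|=2n$ and fix an edge $st\in M$.

**Lemma 10.** *For $n\ge2$, at most $\frac{15}2\,2^{n/2}I(V)$ perfect matchings form a Hamilton cycle together with $M$.*

*Proof.* Such matchings correspond to Hamilton paths
$$s\,y_1z_1\cdots y_{n-1}z_{n-1}\,t\qquad\text{with all }y_iz_i\in M.$$
Put $y_n=t$ and $U_k=\{y_1,z_1,\dots,y_k,z_k\}$.

Say that a pair $(U,y)$ *has a shortcut* if $sy\in E$, or if some $\Gamma(s)$–$\Gamma(y)$ route in $U$ does not span $U$. Let $k\ge1$ be least such that $(U_k,y_{k+1})$ has a shortcut. Since $st\in E$, this $k$ exists and is at most $n-1$.

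Every route in $U_k$ from $\Gamma(s)$ to $z_k$ spans $U_k$. This is trivial for $k=1$. For $k\ge2$, removing the last edge $y_kz_k$ from a non-spanning such route would give a shortcut for $(U_{k-1},y_k)$.

Call the part $L$ of the Hamilton path from $y_{k+1}$ to $t$ its *tail*. The tail determines $k$, $U=U_k$ and $y=y_{k+1}$. Fix a tail $L$ that occurs. Let $T$ be the set of $z\in\Gamma(y)\cap U$ such that every route in $U$ from $\Gamma(s)$ to $z$ spans $U$. By the preceding paragraph, $(U,\Gamma(s),T)$ is rigid, and at most $h_L:=h(U,\Gamma(s),T)$ of our Hamilton paths have tail $L$.

We associate with $L$ a set $\mathcal I_L$ of perfect matchings of $G$ meeting $M$, such that
$$h_L\le3\sqrt2\cdot2^{k/2}|\mathcal I_L|. \tag{12}$$

* **If $y=t$**, let $\mathcal I_L$ consist of the $\operatorname{pm}(U)$ perfect matchings containing $st$. The first form of Lemma 8 gives (12).
* **If $y\ne t$ and $sy\in E$**, take the non-$M$ edges of the path $sL$, together with any perfect matching of $U$ meeting $M$. There are $I(U)$ choices, and the second form of Lemma 8 gives (12).
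* **Otherwise**, fix $z\in\Gamma(y)$ that is reached from $\Gamma(s)$ by a non-spanning route in $U$. For any route $Q$ in $U$ from $\Gamma(s)$ to $z$, take the non-$M$ edges of $sQL$, together with any perfect matching of $U\setminus Q$ meeting $M$. There are $\sum_QI(U\setminus Q)$ choices, and the second form of Lemma 9 gives (12).

In the last two cases, the resulting matching $M'$ determines the path $sL$ or $sQL$: it is the cycle of $M\cup M'$ through $st$, with the edge $st$ removed. So the choices give distinct matchings. It also follows that, for each $k$, a matching $M'$ lies in $\mathcal I_L$ for at most one tail $L$ with that value of $k$.

Matchings containing $st$ occur only for $k=n-1$, and all other matchings occur only for $k\le n-2$. When we sum (12) over all tails, each matching meeting $M$ therefore has total coefficient at most
$$3\sqrt2\,\max\Big\{2^{(n-1)/2},\ \sum_{k=1}^{n-2}2^{k/2}\Big\}\le3(1+\sqrt2)\,2^{n/2}<\tfrac{15}2\,2^{n/2}.\qquad∎$$

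Let $D(U)=\operatorname{pm}(U)-I(U)$ be the number of perfect matchings of a closed set $U$ that are disjoint from $M$. We prove by induction on $n$ that
$$D(V)\le15\cdot2^{n/2}I(V).$$
For $n=1$ we have $D(V)=0$.

For $n\ge2$, classify the perfect matchings $M'$ disjoint from $M$ by the cycle $C$ of $M\cup M'$ through $st$. Lemma 10 bounds the number for which $C$ is Hamiltonian. Every other such $C$ contains at least two edges of $M$. By induction, the number of remaining matchings is
$$\sum_CD(V\setminus C)\le15\cdot2^{(n-2)/2}\sum_CI(V\setminus C)\le\tfrac{15}2\,2^{n/2}I(V).$$
For the last inequality, add the non-$M$ edges of $C$ to a matching counted by $I(V\setminus C)$. The result meets $M$ and determines $C$.

Adding the two contributions completes the induction. Hence
$$\operatorname{pm}(V)\le(15\cdot2^{n/2}+1)I(V)\le2^{n/2+4}I(V),$$
which proves Theorem 2. ∎
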